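\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{stp}[thm]{Setup}
\newtheorem{con}[thm]{Construction}
\newtheorem{obs}[thm]{Observation}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem*{qst*}{Question}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\edim}{\operatorname{edim}}
\newcommand{\Soc}{\operatorname{Soc}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
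\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\NF}{\operatorname{NF}}
\newcommand{\Mat}{\operatorname{M}}

\begin{document}

\title[Totally reflexive modules of every size]{Totally reflexive modules of every size\\ from an exact pair of zero divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a non-Gorenstein local ring with an exact pair $x,y$ of zero divisors. For every $n\geqslant 2$ we write down $n\times n$ matrices whose cokernels are indecomposable totally reflexive modules with $n$ minimal generators. They form infinitely many isomorphism classes whenever the ring $A/(x,y)$ is infinite. No condition is imposed on the pair, and the range $n\geqslant 2$ is optimal. This extends a theorem of Holm, which treats $n=2$ under two regularity assumptions. We also extend Holm's construction to totally reflexive modules that are not cyclic, and we compute the modules of homomorphisms that he left undetermined.
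\end{abstract}

\maketitle

\section{Introduction}

All rings in this paper are commutative and noetherian, all modules are finitely generated, and $(A,\m,k)$ is a local ring.

A module is \emph{totally reflexive}, a notion that goes back to Auslander \cite{Aus}, if it is the cokernel of a differential in an exact complex of free modules whose dual is also exact. Christensen, Piepmeyer, Striuli, and Takahashi \cite{CPST} proved that a non-Gorenstein local ring with one non-free module of this kind has infinitely many indecomposable ones, and in \cite[(4.8)]{CPST} they asked for constructions.

The simplest non-free totally reflexive modules are $A/(x)$ and $A/(y)$, where $x,y$ is an exact pair of zero divisors. Holm \cite{Holm} starts from such a pair and considers
\[
G_a=\Coker\begin{pmatrix}x&a\\0&y\end{pmatrix}.
\]
Assuming that $(x)\cap(y)=0$ and that $a$ is regular on $A/(x,y)$, he shows that $G_a,G_{a^2},\dots$ and their duals are indecomposable and pairwise non-isomorphic, and he computes the homomorphisms between them. These modules all have two generators, and the assumptions force $\depth A\geqslant 2$. This leads to the following.

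\begin{qst*}
Assume only that $A$ is not Gorenstein and has an exact pair of zero divisors. For which $n$ can one construct infinitely many non-isomorphic indecomposable totally reflexive modules that are minimally generated by $n$ elements?
\end{qst*}

We first recall the known partial answers. Christensen, Jorgensen, Rahmati, Striuli, and Wiegand \cite{CJRSW} treat rings with $\m^3=0$. They construct an indecomposable module for each $n\geqslant1$, and a family indexed by $k$ if $k$ is algebraically closed. Their construction applies to other rings when $\m$ has minimal generators with suitable relations. In a preliminary report \cite{Abs} they announced the same conclusions for every non-Gorenstein local ring with an exact pair, with $k$ infinite in place of algebraically closed. We know of no published proof of that statement.

Celikbas, Gheibi, and Takahashi \cite{CGT} obtain every $n\geqslant2$, with infinite families for infinite $k$, provided that $\dim A/(x,y)\geqslant2$ and that all totally reflexive $A/(x)$-modules are free. Gheibi and Takahashi \cite{GT} carry this method over to quasi-Gorenstein ideals. Rangel Tracy \cite{RT1,RT2} studies triangular presentations over rings with $\m^3=0$, and shows that certain rings are wild.

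Our main result, Theorem~\ref{thm:main}, contains the following answer.

\begin{thm*}
Assume that $A$ is not Gorenstein, let $x,y\in A$ be any exact pair of zero divisors, and let $n\geqslant2$. There is an upper triangular $n\times n$ matrix whose cokernel is totally reflexive, has a local endomorphism ring, and has a minimal free resolution of period at most two with all Betti numbers equal to $n$. Furthermore:
\begin{enumerate}
\item If $k$ is infinite, there are at least $|k|$ non-isomorphic such modules.
\item If $\dim A/(x,y)>0$, there are infinitely many, even if $k$ is finite.
\end{enumerate}
\end{thm*}

Thus the statement announced in \cite{Abs} is true for every $n\geqslant 2$. Its second half is false for $n=1$, see Example~\ref{exa:one}, although we prove it for $n=1$ when $\depth A=0$. The theorem also holds for Gorenstein rings, apart from artinian principal ideal rings and rings of dimension one or two. Each of these three classes contains counterexamples.

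For rings without exact zero divisors we obtain less. Corollary~\ref{cor:general} extends Holm's construction to any totally reflexive module with local endomorphism ring that is non-free at some prime $\p\neq\m$. We do not determine which sizes occur when the only input is an arbitrary module that is free on the punctured spectrum.

Section~\ref{sec:pair} finds the ring elements that enter our matrices, and Section~\ref{sec:families} defines the matrices. Indecomposability and isomorphism classes are studied in Section~\ref{sec:ind}, and extensions of arbitrary modules in Section~\ref{sec:ext}. The main theorem and the examples that delimit it are in Section~\ref{sec:main}. Finally, Section~\ref{sec:Hom} computes $\Hom_A(G_a,G_b)$ for all $a$ and $b$ when $(x)\cap(y)=0$, a problem left open in \cite[Section~7]{Holm}.

\section{Exact pairs of zero divisors and socle elements}\label{sec:pair}

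In this section we produce elements that are linearly independent from $x$, or from $x$ and $y$, among the generators of a suitable ideal. They need not be minimal generators of $\m$.

\begin{stp}\label{stp}
Following Henriques and \c{S}ega \cite{HS}, elements $x,y\in\m$ form an \emph{exact pair of zero divisors} if $\Ann_A(x)=(y)$ and $\Ann_A(y)=(x)$. Except in Section~\ref{sec:ext}, we fix such a pair and set
\[
B=A/(x),\qquad C=A/(y),\qquad D=A/(x,y),\qquad W=(0:_By).
\]
Then $W$ is a $D$-module, and multiplication by $y$ gives $W\cong(x)\cap(y)$. Hence the condition $W=0$ is symmetric in $x$ and $y$; it means that the pair is \emph{regular} in Holm's sense. We also set
\[
h=\lim_{N\to\infty}\dim_k\m^ND/\m^{N+1}D.
\]
Thus $h=0$ if $\dim D=0$, and $h=\infty$ if $\dim D\geqslant2$. If $\dim D=1$, then $h$ is the multiplicity $e(D)$.

A bar denotes reduction modulo $\m$. We fix a set $\Lambda\subseteq A$ of representatives of $k$ with $0\in\Lambda$. \emph{Almost all} $\lambda\in\Lambda$ means all outside a finite subset of $\Lambda\setminus\{0\}$.
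\end{stp}

\begin{rmk}\label{rmk:facts}
We use three known facts.
\begin{enumerate}
\item[(a)] A local ring $R$ with $\edim R\leqslant\depth R+1$ is a hypersurface, hence Gorenstein.
\item[(b)] A one-dimensional Cohen--Macaulay local ring $R$ has $\edim R\leqslant e(R)$, see \cite{Abh}. So it is a DVR if $e(R)=1$, and Gorenstein if $e(R)\leqslant2$.
\item[(c)] The rings $A$, $B$, $C$ have the same depth, and if one is Gorenstein then all are, cf.~\cite{AHS}. Indeed, $\Hom_A(B,A)\cong B$ and $\Ext^{>0}_A(B,A)=0$, so $\Ext^i_A(k,A)\cong\Ext^i_B(k,B)$ for all $i$; likewise for $C$.
\end{enumerate}
\end{rmk}

The next lemma says that $(x)$ is not a Burch ideal in the sense of \cite{DKT}.

\begin{lem}\label{lem:L}
Assume that $\m$ is not principal, and set $L=((x):\m)$ and $L'=((y):\m)$. Then $L$ and $L'$ are proper ideals, and
\[
\m L=\m x,\qquad \m L'=\m y,\qquad LL'\subseteq\Soc A=xL'.
\]
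\end{lem}

\begin{proof}
The ideals are proper because $\m\neq(x),(y)$. Suppose that $\m s\not\subseteq\m x$ for some $s\in L$. Then $\m s=(x)$, so $x=cs$ with $c\in\m$, and $\m=(c)+\Ann_A(s)$. Now $\Ann_A(s)\subseteq\Ann_A(x)=(y)$. Also $ys\neq0$, since otherwise $s\in(x)$ and $x\in\m x$. Hence $\Ann_A(s)\subseteq\m y\subseteq\m^2$, and $\m=(c)$ by Nakayama's Lemma. This contradiction gives $\m L=\m x$, and $\m L'=\m y$ follows by symmetry.

Next, $\m LL'=\m xL'\subseteq(xy)=0$. Finally, a socle element is killed by $y$, so it has the form $xz$, and then $\m z\subseteq\Ann_A(x)=(y)$.
\end{proof}

In depth zero, exact zero divisors move in families. For $\m^3=0$, compare \cite{CJRSW}.

\begin{prp}\label{prp:deform}
Assume that $\depth A=0$ and that $\m$ is not principal. There exists $s\in L\setminus(x)$. For any such $s$ and almost all $\lambda\in\Lambda$, the element $x_\lambda=x+\lambda s$ belongs to an exact pair of zero divisors, and $s\in((x_\lambda):\m)$.
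\end{prp}

\begin{proof}
The element $s$ exists because $\depth B=0$. By Lemma~\ref{lem:L}, multiplication induces a $k$-bilinear map
\[
L/\m x\times L'/\m y\longrightarrow\Soc A,
\]
and $x\colon L'/\m y\to\Soc A$ is surjective with kernel spanned by $y$. By Cramer's rule, for almost all $\lambda$ there is $y_\lambda\in L'$ with $x_\lambda y_\lambda=0$, such that the class of $y_\lambda$ in $L'/\m y$ is a rational function of $\bar\lambda$ with value $y$ at $0$. The linear maps
\[
x_\lambda\colon\m/\m^2\to\m x/\m^2x\qquad\text{and}\qquad y_\lambda\colon\m/\m^2\to\m y/\m^2y
\]
depend rationally on $\bar\lambda$ and are surjective for $\lambda=0$. Hence, for almost all $\lambda$,
\[
\m x_\lambda=\m x\qquad\text{and}\qquad\m y_\lambda=\m y.
\]
Fix such a $\lambda$. Then $\m s\subseteq\m x\subseteq(x_\lambda)$. As $\m$ is not principal, $\m x$ and $\m y$ are non-zero, so $x_\lambda\notin\m x$ and $y_\lambda\notin\m y$ by Nakayama's Lemma.

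The kernel of a surjection $M\to M'$ has length
\[
\sup_j\big(\ell(M/\m^jM)-\ell(M'/\m^jM')\big)
\]
by Krull's Intersection Theorem, so this length depends only on $M$ and $M'$. Both $x$ and $x_\lambda$ induce surjections $\m/\m y\to\m x$. The first has kernel $(y)/\m y$ of length one. Hence the kernel of the second has length one, and it is generated by $y_\lambda$. Thus $\Ann_A(x_\lambda)=\m y+(y_\lambda)=(y_\lambda)$. In the same way $\Ann_A(y_\lambda)=(x_\lambda)$.
\end{proof}

We turn to positive depth. If $h\geqslant3$, the ideals $\m^N$ have enough generators for our purposes. If $h\leqslant 2$, we have to use that $A$ is not Gorenstein. For $W=0$, the equality in (b) below is of the kind studied by Corso and Polini \cite{CP}.

\begin{lem}\label{lem:Sigma}
Assume that $A$ is not Gorenstein, $\depth A>0$, and $h\leqslant2$. Set $\Sigma=((x,y):\m)$.
\begin{enumerate}
\item[(a)] One has $x\notin(y)$ and $y\notin(x)$.
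\item[(b)] If $W=0$ or $h\leqslant1$, then $\m\Sigma=\m(x,y)$ and $\Sigma\neq(x,y)$.
\item[(c)] If $h=0$, then $W=0$ and $\dim_k\Sigma/(x,y)\geqslant2$.
\end{enumerate}
\end{lem}

\begin{proof}
We use Remark~\ref{rmk:facts} throughout; in particular, $B$ and $C$ have positive depth and are not Gorenstein.

(a) If $x\in(y)$, then $C=D$ is Cohen--Macaulay of dimension one and multiplicity at most two, hence Gorenstein. The other claim is symmetric.

(c) If $W\neq0$, then $W\subseteq B$ has positive depth, so $\dim D>0$. Thus $h=0$ implies $W=0$. When $W=0$, the element $y$ is regular on $B$, so $D$ is not Gorenstein. If $h=0$ then $D$ is artinian, and $\Soc D=\Sigma/(x,y)$ has dimension at least two.

(b) Suppose that $\Soc D=0$. Then $D$ is Cohen--Macaulay of dimension one. If $W=0$, then $D$ is Gorenstein because $h\leqslant2$, and we just excluded this. If $h=1$, then $D$ is a DVR, so $\edim B\leqslant2$ and $B$ is Gorenstein. Hence $\Sigma\neq(x,y)$.

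Suppose next that $ds\notin\m(x,y)$ for some $d\in\m$ and $s\in\Sigma$. By symmetry we may assume that $ds=\alpha x+\beta y$ with $\beta$ a unit. Then $\m sB=dsB=yB$, which is non-zero by (a). The ring $V=B/(0:_Bs)\cong sB$ has positive depth, and its maximal ideal is generated by $d$. So $V$ is a DVR, and
\[
B/W\cong yB=dsB\cong dV\cong V.
\]
If $W=0$, then $B$ is a DVR, a contradiction. Otherwise $h=1$, and $B$ is Cohen--Macaulay of dimension one. The exact sequence
\[
0\longrightarrow W\longrightarrow B\xrightarrow{\ y\ }B\longrightarrow D\longrightarrow0
\]
gives $e(W)=e(D)=1$. Hence $e(B)=e(W)+e(V)=2$, and $B$ is Gorenstein, again a contradiction.
\end{proof}

\begin{prp}\label{prp:I}
Assume that $A$ is not Gorenstein, $\depth A>0$, and $h\leqslant2$. There is an ideal $K$ with $(x,y)\subseteq K\subseteq\m$ such that for all $N\gg0$ the ideal $I=K+\m^N$ contains elements $a,b$ with the following properties.
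\begin{enumerate}
\item[(a)] The elements $x,y,a,b$ are linearly independent in $I/\m I$, and $a\notin K$ if $h>0$.
\item[(b)] If $W=0$, then $bI\subseteq yI+(x)$.
\item[(c)] If $W\neq0$, there is $w\in I$ whose image in $B$ lies in $W\setminus IW$.
\end{enumerate}
\end{prp}

\begin{proof}
Set $K=\Sigma$ if $W=0$ or $h\leqslant1$, and $K=(x,y)$ otherwise. In both cases $\m K=\m(x,y)$. So $K$ is proper, and $x,y$ are independent in $K/\m K$ by Lemma~\ref{lem:Sigma}(a). For $N\gg0$, the Artin--Rees Lemma gives $K\cap\m^{N+1}\subseteq\m K$, and hence an exact sequence
\[
0\longrightarrow K/\m K\longrightarrow I/\m I\longrightarrow(K+\m^N)/(K+\m^{N+1})\longrightarrow0.
\]
The last term has dimension $h$ for $N\gg0$, as $K/(x,y)$ has finite length.

(a) In the case $W\neq0$ and $h=2$, choose $a,b\in\m^N$ that map to a basis of the last term. In the other cases choose $b\in\Sigma\setminus(x,y)$. Then take $a\in\m^N$ with non-zero image in the last term if $h>0$, and take $a\in\Sigma$ independent of $b$ modulo $(x,y)$ if $h=0$. Lemma~\ref{lem:Sigma} shows that these choices are possible.

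(b) We compute in $B$, where $y$ is regular and $\m\Sigma B=\m yB$. First, $\m^NbB\subseteq\m^NyB$. Next, let $s\in\Sigma$. As $s\in\m$, we have $sb=yz$ in $B$ for some $z\in A$, and
\[
y\,\m zB=\m sbB\subseteq y\,\m bB\subseteq y\,\m yB.
\]
Cancelling $y$ shows that $z\in\Sigma\subseteq I$.

(c) We have $\m KW=0$ and $\depth B>0$, so $KW=0$ and $IW=\m^NW$. As $W$ has infinite length, there is an element in $\m^{N-1}W\setminus\m^NW$. Since $y\notin(x)$ we have $W\subseteq\m B$, so this element lifts to some $w\in\m^N$.
\end{proof}

\section{Three families of totally reflexive modules}\label{sec:families}

We now define the matrices. The letter $E$ denotes an identity matrix, $J$ an upper triangular nilpotent Jordan block, and $\e$ the first standard basis column. Thus $J\e=0$.

\begin{dfn}
An upper triangular $n\times n$ matrix $\Theta$ with entries in $\m$ is \emph{exact} if there is a second such matrix $\Theta'$, called a \emph{partner}, such that $\Theta\Theta'=0=\Theta'\Theta$ and $\Theta_{ii},\Theta'_{ii}$ is an exact pair of zero divisors for each $i$.
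\end{dfn}

\begin{lem}\label{lem:exact}
The cokernel of an exact $n\times n$ matrix is totally reflexive. Its minimal free resolution has period at most two, and all its Betti numbers equal $n$.
\end{lem}

\begin{proof}
Consider the complex
\[
\cdots\longrightarrow A^n\xrightarrow{\ \Theta\ }A^n\xrightarrow{\ \Theta'\ }A^n\xrightarrow{\ \Theta\ }A^n\longrightarrow\cdots.
\]
It has a degreewise split filtration whose factors are the rank one complexes given by $\Theta_{ii},\Theta'_{ii}$. The factors and their duals are exact, hence so are the complex and its dual. It is minimal since all entries are in $\m$.
\end{proof}

\begin{con}\label{con:Delta}
Assume that $\depth A=0$ and that $\m$ is not principal, and fix $s\in L\setminus(x)$. For $n\geqslant1$ and $\lambda\in\Lambda$, consider the $n\times n$ matrix
\[
\Delta_n(\lambda)=(x+\lambda s)E+sJ.
\]
It is exact for almost all $\lambda$. To see this for $\lambda=0$, set $y_0=y$. As $sL'\subseteq xL'$ by Lemma~\ref{lem:L}, we can choose $y_1,y_2,\ldots\in L'$ with $xy_{i+1}=-sy_i$. Then $\Delta'=\sum_iy_iJ^i$ is a partner. By Proposition~\ref{prp:deform}, the same argument applies with $x_\lambda$ in place of $x$.

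Since $\Delta_n(0)\e=x\e$ and $\Delta'\e=y\e$, for every $t\in\m$ the matrix
\[
\begin{pmatrix}\Delta_n(0)&t\e\\0&y\end{pmatrix}\quad\text{is exact, with partner}\quad\begin{pmatrix}\Delta'&-t\e\\0&x\end{pmatrix}.
\]
\end{con}

\begin{con}\label{con:Gamma}
For every $p\times q$ matrix $\Psi$ with entries in $\m$, the matrix
\[
\Gamma(\Psi)=\begin{pmatrix}xE&\Psi\\0&yE\end{pmatrix}\quad\text{is exact, with partner}\quad\begin{pmatrix}yE&-\Psi\\0&xE\end{pmatrix}.
\]
Given $a,b,c\in\m$ and $m\geqslant1$, we shall take for $\Psi$ one of the matrices
\[
\Phi_\lambda=(a+\lambda b)E+bJ,\qquad(\,\Phi_\lambda\ \ c\e\,),\qquad\Xi=a\,(\,E\ \ 0\,)+b\,(\,0\ \ E\,),
\]
of sizes $m\times m$, $m\times(m+1)$, and $m\times(m+1)$, respectively.
\end{con}

\begin{con}\label{con:Theta}
Let $I\subseteq\m$ be an ideal containing $x,y,a,b$, with $x\notin\m I$. Let $u,v$ be columns of length $m$ with entries in $I$ such that $\Phi_\lambda v=yu+xu'$ for some column $u'$. Then $xu'$ has entries in $\m I$, so $u'$ has entries in $\m$. The $(2m+1)\times(2m+1)$ matrix
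\[
\Theta(\lambda;u,v)=\begin{pmatrix}xE&\Phi_\lambda&u\\0&yE&v\\0&0&x\end{pmatrix}\quad\text{is exact, with partner}\quad\begin{pmatrix}yE&-\Phi_\lambda&u'\\0&xE&-v\\0&0&y\end{pmatrix}.
\]
\end{con}

\section{Indecomposability and isomorphism classes}\label{sec:ind}

In \cite{CJRSW}, indecomposability is read off from presentation matrices modulo $\m^2$. We work instead modulo $\m I$, for an ideal $I$ that contains the relevant entries. The resulting linear algebra is that of Kronecker's matrix pencils.

\begin{obs}\label{obs:morphism}
Let $\Theta$ and $\Theta_1$ be matrices with entries in $\m$. Every homomorphism $\Coker\Theta\to\Coker\Theta_1$ is induced by a pair of matrices $(P,Q)$ with $P\Theta=\Theta_1Q$; we call such a pair a \emph{morphism} $\Theta\to\Theta_1$. The homomorphism is surjective if and only if $\bar P$ is, and surjective endomorphisms are bijective. Hence $\End_A(\Coker\Theta)$ is local if $\bar P$ or $E-\bar P$ is invertible for every endomorphism $(P,Q)$ of $\Theta$. This holds, in particular, if $\bar P$ is always upper triangular with constant diagonal.

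Recall also that if $\lambda,\mu\in\Lambda$ and a square matrix $S$ over $k$ satisfies
\begin{equation}\tag{$*$}
S(\bar\lambda E+J)=(\bar\mu E+J)S,
\end{equation}
then $S=0$ for $\lambda\neq\mu$, while $S$ is a polynomial in $J$ for $\lambda=\mu$.
\end{obs}

\begin{prp}\label{prp:Delta}
In Construction~\ref{con:Delta}, the modules $\Coker\Delta_n(\lambda)$, $\lambda\in\Lambda$, have local endomorphism rings and are pairwise non-isomorphic.
\end{prp}

\begin{proof}
Let $(P,Q)$ be a morphism $\Delta_n(\lambda)\to\Delta_n(\mu)$. By Lemma~\ref{lem:L}, the elements $x,s$ are linearly independent in $L/\m L$. Read the equation $P\Delta_n(\lambda)=\Delta_n(\mu)Q$ in this space. The coefficients of $x$ give $\bar P=\bar Q$, and those of $s$ show that $\bar P$ satisfies $(*)$. Now apply Observation~\ref{obs:morphism}.
\end{proof}

\begin{prp}\label{prp:Gamma}
Let $\fa\subseteq\m$ be an ideal with $y\notin\fa$, and let $a,b\in\fa$ be linearly independent in $\fa D/\m\fa D$.
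\begin{enumerate}
\item[(a)] The modules $\Coker\Gamma(\Phi_\lambda)$, $\lambda\in\Lambda$, have local endomorphism rings and are pairwise non-isomorphic.
\item[(b)] The same holds for the modules $\Coker\Gamma(\,\Phi_\lambda\ \,c\e\,)$ if $c\in\fa$ is such that $a,b,c$ are linearly independent in $\fa D/\m\fa D$.
\item[(c)] The module $\Coker\Gamma(\Xi)$ has a local endomorphism ring.
\end{enumerate}
\end{prp}

\begin{proof}
Let $(P,Q)$ be a morphism $\Gamma(\Psi)\to\Gamma(\Psi_1)$, where $\Psi$ and $\Psi_1$ are of the same one of the three types, with parameters $\lambda$ and $\mu$ in (a) and (b). The second block column of $P\Gamma(\Psi)=\Gamma(\Psi_1)Q$ reads
\begin{align*}
P_{11}\Psi+yP_{12}&=xQ_{12}+\Psi_1Q_{22},\\
P_{21}\Psi+yP_{22}&=yQ_{22}.
\end{align*}
The second equation shows that $y(Q_{22}-P_{22})$ has entries in $\fa$. As $y\notin\fa$, we get $\bar P_{22}=\bar Q_{22}$. Now reduce both equations modulo $(x,y)$ and compare coefficients in $\fa D/\m\fa D$. The coefficient of $a$ in $\Psi$ is $E$ or $(E\ 0)$, so the second equation gives $\bar P_{21}=0$. Set $S=\bar P_{11}$ and consider the first equation.

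(a) The coefficients of $a$ give $\bar Q_{22}=S$, and those of $b$ give $(*)$.

(b) The coefficients of $a$ show that the first $m$ rows of $\bar Q_{22}$ are $(S\ 0)$. Those of $c$ show that its last row is $(0\ \rho)$, where $S\e=\rho\e$. Those of $b$ give $(*)$.

(c) The first $m$ rows of $\bar Q_{22}$ are $(S\ 0)$, and the last $m$ rows are $(0\ S)$. So $\bar Q_{22}$ is constant along diagonals, and its first and last columns vanish off the main diagonal. Hence $\bar Q_{22}$ and $S$ are scalar matrices with the same scalar.

If $\lambda\neq\mu$ in (a) or (b), then $S=0$, so $\bar P$ is singular. If $\Psi=\Psi_1$, then $\bar P$ is upper triangular with constant diagonal. Observation~\ref{obs:morphism} finishes the proof.
\end{proof}

The treatment of a cyclic summand in the next proof is related to the one in \cite[Section~3]{CGT}.

\begin{prp}\label{prp:Theta}
Let $I\subseteq\m$ be an ideal containing elements $x,y,a,b$ that are linearly independent in $I/\m I$. For each $\lambda\in\Lambda$, let $u_\lambda,v_\lambda$ be columns as in Construction~\ref{con:Theta}, and assume that no $d\in A^m$ satisfies
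\begin{equation}\tag{$\dagger$}
u_\lambda\equiv\Phi_\lambda d\quad\text{and}\quad v_\lambda\equiv yd\pmod{x}.
\end{equation}
Then the modules $X_\lambda=\Coker\Theta(\lambda;u_\lambda,v_\lambda)$ have local endomorphism rings and are pairwise non-isomorphic.
\end{prp}

\begin{proof}
Let $(P,Q)$ induce a homomorphism $\varphi\colon X_\lambda\to X_\mu$. The second block column of the defining equation reads
\begin{align*}
P_{11}\Phi_\lambda+yP_{12}&=xQ_{12}+\Phi_\mu Q_{22}+u_\mu Q_{32},\\
P_{21}\Phi_\lambda+yP_{22}&=yQ_{22}+v_\mu Q_{32},\\
P_{31}\Phi_\lambda+yP_{32}&=xQ_{32}.
\end{align*}
Compare coefficients in $I/\m I$. The third equation shows that $\bar P_{31}$, $\bar P_{32}$, and $\bar Q_{32}$ vanish. So the terms with $u_\mu$ and $v_\mu$ lie in $\m I$. The second equation now gives $\bar P_{21}=0$ and $\bar P_{22}=\bar Q_{22}$. The first gives $\bar P_{12}=0$ and $\bar P_{11}=\bar Q_{22}$, and shows that $S=\bar P_{11}$ satisfies $(*)$. Thus
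\[
\bar P=\begin{pmatrix}S&0&*\\0&S&*\\0&0&\rho\end{pmatrix}.
\]
If $\lambda\neq\mu$, then $S=0$ and $\varphi$ is not an isomorphism.

Let $\lambda=\mu$, and drop the index from $X,\Phi,u,v$. Then $S$ is upper triangular with constant diagonal $\sigma$, and it remains to prove $\sigma=\rho$. Suppose that $\sigma\neq\rho$. We may assume that $A$ is complete, since a linear system such as $(\dagger)$ that is solvable over $\widehat A$ is solvable over $A$.

The module-finite commutative algebra $A[\varphi]$ is then a product of local rings, so idempotents lift along $A[\varphi]\to k[\bar P]$. Hence there is an idempotent $\varepsilon\in A[\varphi]$ that induces on $X/\m X$ the projection onto the $\rho$-eigenspace of $\bar P$, along the span of the first $2m$ basis vectors. Let $g$ be the image under $\varepsilon$ of the last generator of $X$. Then $\varepsilon X=Ag$, and $\varepsilon$ maps the first $2m$ generators into $\m X\cap\varepsilon X=\m g$. Represent $g$ by a column; its last coordinate is a unit.

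Set $\fb=\Ann_A(g)$. The last coordinate defines a map $X\to B$ that takes $g$ to a unit, so $\fb\subseteq(x)$. Applying $\varepsilon$ to the relation given by the last column of the matrix yields $xg\in\m Ig$, that is, $x\in\fb+\m I$. As $x\notin\m I$, we have $\fb\not\subseteq\m x$, and therefore $\fb=(x)$.

Consequently the column $xg$ is the image under $\Theta(\lambda;u,v)$ of a column with blocks $d_1,d_2,d_3$. The last row shows that $d_3$ is a unit. The other rows give $\Phi d_2+ud_3\equiv0$ and $yd_2+vd_3\equiv0$ modulo $x$. So $d=-d_3^{-1}d_2$ solves $(\dagger)$, a contradiction.
\end{proof}

\section{Extensions of arbitrary modules}\label{sec:ext}

The results above give infinite families when $k$ is infinite. Holm's families are indexed by powers of an element instead, and here we show that this mechanism works for arbitrary modules. The proof uses Guralnick's method \cite{Gur} of lifting approximate homomorphisms. Compare also Takahashi \cite{Tak} and the construction for rings of positive dimension in \cite{CJRSW}.

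We use the Artin--Rees Lemma in the following form. For a homomorphism $\delta\colon M\to M'$ and $t\in\m$, there is an integer $r$ such that
\[
\delta^{-1}(t^NM')\subseteq\Ker\delta+t^{N-r}M\qquad\text{for all }N\geqslant r.
\]

\begin{thm}\label{thm:deep}
Let $Y=\Coker\Theta_1$ and $Z=\Coker\Theta_2$ have local endomorphism rings, where $\Theta_1$ and $\Theta_2\colon F_1\to F_0$ have entries in $\m$. Let $U$ be a matrix inducing a map $F_1\to Y$ that vanishes on $\Ker\Theta_2$, and let $f\in\Ext^1_A(Z,Y)$ be its class. Assume that $t\in\m$ satisfies $t^Nf\neq0$ for all $N$. Then the extensions
\[
X_N=\Coker\begin{pmatrix}\Theta_1&t^NU\\0&\Theta_2\end{pmatrix}
\]
of $Z$ by $Y$ have local endomorphism rings for $N\gg0$, and these form infinitely many isomorphism classes.
\end{thm}

\begin{proof}
Write the displayed matrix as $\Theta+t^N\widetilde U$, where $\Theta$ is block diagonal. Set $\delta(P,Q)=P\Theta-\Theta Q$, and let $\mathcal C$ be the quotient of $\Coker\delta$ by its $t$-power torsion. Define
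\[
\delta'\colon\Ker\delta\longrightarrow\mathcal C,\qquad(P,Q)\longmapsto[P\widetilde U-\widetilde UQ].
\]
Let $r$ be an Artin--Rees number for both $\delta$ and $\delta'$, and let $N>2r$.

Let $(P,Q)$ be an endomorphism of $\Theta+t^N\widetilde U$, that is,
\[
\delta(P,Q)=-t^N(P\widetilde U-\widetilde UQ).
\]
Then $(P,Q)$ is congruent modulo $t^{N-r}$ to some $(P',Q')\in\Ker\delta$. The same equation shows that $[P\widetilde U-\widetilde UQ]=0$ in $\mathcal C$, so $\delta'(P',Q')\in t^{N-r}\mathcal C$. Hence $(P,Q)$ is congruent modulo $t$ to some $(P'',Q'')\in\Ker\delta'$. This pair induces an endomorphism
\[
\psi=\begin{pmatrix}\alpha&\gamma\\\chi&\beta\end{pmatrix}\quad\text{of}\quad Y\oplus Z.
\]

The module $\Coker\delta$ is the direct sum of four blocks. The $(1,2)$ block is $\Hom_A(F_1,Y)/\Hom_A(F_0,Y)\Theta_2$, which contains $\Ext^1_A(Z,Y)$. Likewise the $(2,2)$ block contains $\Ext^1_A(Z,Z)$. The components of $P''\widetilde U-\widetilde UQ''$ in these blocks are $\alpha f-f\beta$ and $\chi f$. So both are $t$-power torsion.

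As $f$ is not torsion, $\chi$ is not an isomorphism. Since $Z$ is indecomposable, $\gamma'\chi$ is then a non-unit of $\End_A(Y)$ for every $\gamma'\colon Z\to Y$. Next, suppose that $\alpha$ is a unit and $\beta$ is not. Some power of $\beta$ lies in $\m\End_A(Z)$, and $f\equiv\alpha^{-j}f\beta^j$ modulo torsion for all $j$. Krull's Intersection Theorem forces $f$ to be torsion, a contradiction. In the same way $\alpha$ is a unit whenever $\beta$ is.

If $\alpha$ and $\beta$ are units, then so is $\alpha-\gamma\beta^{-1}\chi$, and $\psi$ is invertible. If both are non-units, the same reasoning shows that $1-\psi$ is invertible. As $\bar P=\bar P''$, the ring $\End_A(X_N)$ is local by Observation~\ref{obs:morphism}.

Finally, fix $M>2r$ and suppose that $X_M\cong X_N$ for infinitely many $N$. For each such $N$ there is a pair $(P,Q)$, with $\bar P$ invertible, such that $P(\Theta+t^M\widetilde U)-\Theta Q$ is divisible by $t^N$. Taking $N$ large and applying the Artin--Rees Lemma to this linear expression in $(P,Q)$, we get a surjection $X_M\to Y\oplus Z$. The inverse isomorphisms likewise give a surjection $Y\oplus Z\to X_M$. Thus $X_M\cong Y\oplus Z$, which is impossible.
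\end{proof}

The \emph{non-free locus} of a module $G$ is the closed set $\NF(G)$ of primes $\p$ such that $G_\p$ is not free.

\begin{cor}\label{cor:general}
Let $G$ be a totally reflexive module with local endomorphism ring and minimal free resolution $(F,\partial)$. Let $n=2$ and $\dim\NF(G)\geqslant1$, or let $n\geqslant2$ and $\dim\NF(G)\geqslant2$. Then there are infinitely many non-isomorphic totally reflexive modules with local endomorphism rings of the form
\[
\Coker\begin{pmatrix}\partial_2&a_1E&\cdots&a_{n-1}E\\&\partial_1&&\\&&\ddots&\\&&&\partial_1\end{pmatrix},\qquad a_1,\dots,a_{n-1}\in\m.
\]
\end{cor}

\begin{proof}
These modules are extensions of $G^{n-1}$ by the syzygy $\Omega G=\Coker\partial_2$, so they are totally reflexive. The ring $\End_A(\Omega G)$ is local. Indeed, as $\Ext^1_A(G,A)=0$, an endomorphism of $\Omega G$ extends to $F_0$ and induces an endomorphism of $G$; if the latter is invertible, then so is the former.

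The hypothesis provides distinct primes $\p_1,\dots,\p_{n-1}\in\NF(G)$ with $\dim A/\p_j=1$. Choose $t_j\in\m\setminus\p_j$ that lies in $\p_i$ for all $i\neq j$. We choose $a_j$ successively as a high power of $t_j$. To do so, apply Theorem~\ref{thm:deep} with $Z=G$, with $Y$ the module built from $a_1,\dots,a_{j-1}$, and with $U$ the inclusion of $F_1$ as the first block. We only have to check that $t_j^Nf\neq0$.

If $t_j^Nf=0$, the first block row of the resulting matrix equation has the form
\[
t_j^NE=P\partial_1+\partial_2Q+\textstyle\sum_{i<j}a_iQ_i.
\]
Over the residue field $\kappa$ of $\p_j$, the $a_i$ vanish and $t_j$ is invertible. So $F\otimes_A\kappa$ is exact in degree one, that is, $\Tor_1^A(G,\kappa)=0$. This contradicts $\p_j\in\NF(G)$.
\end{proof}

For an exact pair and $G=A/(y)$, one has $\NF(G)=\operatorname{Spec}D$. So $\dim D>0$ is enough to obtain an infinite family of indecomposable modules $G_{t^N}$, with neither of Holm's regularity assumptions. For larger $n$ one recovers matrices of the shape used in \cite{CGT}.

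\section{The main theorem}\label{sec:main}

We now assemble the preceding results. Let $\mathcal S_n$ be the set of isomorphism classes of modules that have a local endomorphism ring and are presented by an exact $n\times n$ matrix. By Lemma~\ref{lem:exact}, these modules are indecomposable, non-free, and totally reflexive. Their minimal free resolutions have period at most two and constant Betti numbers $n$.

\begin{thm}\label{thm:main}
Let $x,y\in A$ be an exact pair of zero divisors, and let $n\geqslant2$. Assume that one of the following conditions holds:
\begin{enumerate}
\item $A$ is not Gorenstein.
\item $\depth A=0$ and $\m$ is not principal.
\item $h\geqslant3$; this is the case if $\dim A/(x,y)\geqslant2$, and hence if $\dim A\geqslant3$.
\end{enumerate}
Then:
\begin{enumerate}
\item[(a)] $\mathcal S_n$ is not empty.
\item[(b)] If $k$ is infinite, then $|\mathcal S_n|\geqslant|k|$.
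\item[(c)] If $\dim A/(x,y)>0$, then $\mathcal S_n$ is infinite.
\end{enumerate}
Under condition \textup{(2)}, parts \textup{(a)} and \textup{(b)} also hold for $n=1$. If $h=2$, then $\mathcal S_n$ is infinite for every $n\geqslant2$, whether or not $A$ is Gorenstein.
\end{thm}

\begin{proof}
As $xy=0$, one has $\dim A=\max\{\dim B,\dim C\}\leqslant\dim D+1$; this justifies the last claim in (3). If $A$ is not Gorenstein, then $\m$ is not principal. So the following three cases cover the theorem.

\smallskip
\emph{Case 1: $\depth A=0$ and $\m$ is not principal.}
Parts (a) and (b) follow for all $n\geqslant1$ from Construction~\ref{con:Delta} and Proposition~\ref{prp:Delta}.

For (c), choose a prime $\p\neq\m$ containing $(x,y)$, and choose $t\in\m\setminus\p$. As $\m s\subseteq(x)$, we have $s\in\p$. Apply Theorem~\ref{thm:deep} with $\Theta_1=\Delta_{n-1}(0)$, $\Theta_2=(y)$, and $U=\e$; this is allowed since $x\e=0$ in $Y=\Coker\Theta_1$. If $t^Nf=0$, then $t^N\e\in yY$, so $t^N\in(x,y,s)\subseteq\p$, which is false. The resulting matrices are exact by Construction~\ref{con:Delta}.

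\smallskip
In the other two cases, write $n=2m$ or $n=2m+1$. Our matrices will depend on a large integer $N$, and we obtain (c) from the following remark. The ideal generated by the entries of an $n\times n$ presentation matrix is a Fitting ideal, hence an invariant of the module. Suppose that, for a fixed ideal $K$ and all $N\gg0$, this ideal lies in $K+\m^N$ but not in $K$. Then infinitely many different ideals occur, by Krull's Intersection Theorem, and so $\mathcal S_n$ is infinite.

\smallskip
\emph{Case 2: $h\geqslant3$, or $h=2$ for the last assertion.}
Take $N$ so large that $y\notin\m^N$ and $\dim_k\m^ND/\m^{N+1}D\geqslant\min\{h,3\}$. Apply Proposition~\ref{prp:Gamma} with $\fa=\m^N$. For even $n$ use $\Gamma(\Phi_\lambda)$. For odd $n$ use $\Gamma(\,\Phi_\lambda\ \,c\e\,)$ if $h\geqslant3$, and $\Gamma(\Xi)$ if $h=2$. This gives (a), and for $h\geqslant 3$ it gives (b). The remark applies with $K=(x,y)$ and $\lambda=0$, so $\mathcal S_n$ is infinite.

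\smallskip
\emph{Case 3: $A$ is not Gorenstein, $\depth A>0$, and $h\leqslant2$.}
Take $K$, $I$, $a$, $b$ from Proposition~\ref{prp:I}. For even $n$ use $\Gamma(\Phi_\lambda)$. The independence of $x,y,a,b$ in $I/\m I$ shows that Proposition~\ref{prp:Gamma}(a) applies with $\fa=(a,b)$.

For odd $n$ use $\Theta(\lambda;u_\lambda,v_\lambda)$ and Proposition~\ref{prp:Theta}, with the following columns.

If $W=0$, choose $z_\lambda\in I$ with $(a+\lambda b)b\equiv yz_\lambda$ modulo $x$, as Proposition~\ref{prp:I}(b) permits. Set $u_\lambda=z_\lambda\e$ and $v_\lambda=b\e$. Then $\Phi_\lambda v_\lambda\equiv yu_\lambda$ modulo $x$. The system $(\dagger)$ has no solution, because $b\notin(x,y)$.

If $W\neq0$, set $u_\lambda=w\e$ and $v_\lambda=0$, with $w$ as in Proposition~\ref{prp:I}(c). Then $yu_\lambda\equiv0=\Phi_\lambda v_\lambda$ modulo $x$. A solution $d$ of $(\dagger)$ would have its entries in $W$ modulo $x$, and this would put the image of $w$ in $IW$.

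This proves (a) and (b). All entries lie in $I=K+\m^N$. For $\lambda=0$ the element $a$ is an entry, and $a\notin K$ if $h>0$. So the remark gives (c).
\end{proof}

Under Holm's own hypotheses there is essentially one exception, even among Gorenstein rings.

\begin{cor}
Assume that $\depth A/(x,y)>0$. Then either $A/(x,y)$ is a DVR, or $\mathcal S_n$ is infinite for every $n\geqslant2$.
\end{cor}

\begin{proof}
If $h\leqslant1$, then $D$ is Cohen--Macaulay of dimension one and multiplicity one. Otherwise Theorem~\ref{thm:main} applies.
\end{proof}

We close the section by showing where the theorem stops.

\begin{exa}\label{exa:one}
Parts (b) and (c) fail for $n=1$. Let $R=k[[t^3,t^4,t^5]]$ and $A=R[[x,y]]/(xy)$. Then $x,y$ is an exact pair with $D=R$, and $A$ is not Gorenstein. The ring $A$ is reduced with minimal primes $(x)$ and $(y)$. If $A/\fa$ is totally reflexive, it embeds in a free module, so $\fa$ is the annihilator of an ideal. Hence $\fa$ is one of $0$, $(x)$, $(y)$, $A$. So there are exactly two non-free cyclic totally reflexive modules, whatever the field $k$.
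\end{exa}

\begin{rmk}
The rings not covered by conditions (1)--(3) are artinian principal ideal rings or Gorenstein of dimension one or two. Part (a) fails in each of these classes. Over $\mathbb C[x]/(x^2)$, $\mathbb C[[x,y]]/(xy)$, and $\mathbb C[[x,y,z]]/(xy)$, every indecomposable maximal Cohen--Macaulay module has at most two generators; see \cite{AIT} for the last ring.

Parts (b) and (c) together say that $\mathcal S_n$ is infinite whenever $D$ is an infinite ring. This hypothesis cannot be dropped, as finite rings show. The bound in (b) is attained when $A$ is artinian, since then $|A|=|k|$.
\end{rmk}

\begin{exa}
In depth zero it is necessary to move the diagonal entries. Let $R=k[[v,z]]/(z^2,vz)$, let $A=R[x]/(x^2-vx)$, and set $y=x-v$. Then $x,y$ is an exact pair, $A$ is not Gorenstein, $D\cong k[z]/(z^2)$, and $W\cong k$. The four modules $\Ext^1_A$ between $B$ and $C$ are isomorphic to $D$ or to $W$, and each has finitely many orbits under the units of $A$. So only finitely many modules are extensions of one of $B,C$ by one of $B,C$, even if $k$ is infinite. In particular, the hypothesis $\dim\NF(G)\geqslant1$ in Corollary~\ref{cor:general} cannot be replaced by assuming that $G$ is non-free and $A$ is not Gorenstein.
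\end{exa}

\section{Computation of Hom-modules}\label{sec:Hom}

For a regular pair, Holm \cite[Section~7]{Holm} computes $\Hom_A(G_a,G_b)$ when one of $a,b$ is weakly regular on $D$ and divides the other, and he leaves the general case open. We treat all the modules $G_\Psi=\Coker\Gamma(\Psi)$ at once. Here $\Psi$ may have arbitrary entries in $A$.

\begin{thm}\label{thm:Hom}
Assume that $(x)\cap(y)=0$. For matrices $\Psi$ and $\Psi'$ of sizes $p\times q$ and $p'\times q'$ there is an isomorphism, compatible with composition,
\[
\Hom_A(G_\Psi,G_{\Psi'})\cong\big\{(\alpha,\beta)\in\Mat_{p'\times p}(B)\oplus\Mat_{q'\times q}(C)\ \big|\ \alpha\Psi=\Psi'\beta\text{ over }D\big\}.
\]
\end{thm}

\begin{proof}
There is an exact sequence $0\to B^p\to G_\Psi\to C^q\to0$. Up to a fixed sign, its class in $\Ext^1_A(C^q,B^p)\cong\Mat_{p\times q}(D)$ is $\Psi$. The hypothesis gives $\Hom_A(B,C)=0$, so every map $G_\Psi\to G_{\Psi'}$ induces maps $\alpha\colon B^p\to B^{p'}$ and $\beta\colon C^q\to C^{q'}$. It also gives $\Hom_A(C,B)=0$, so the map is determined by $(\alpha,\beta)$. Finally, a pair $(\alpha,\beta)$ comes from a map of extensions precisely when the pushout of $\Psi$ along $\alpha$ equals the pullback of $\Psi'$ along $\beta$.
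\end{proof}

\begin{cor}\label{cor:Hom}
Assume that $(x)\cap(y)=0$. For all $a,b\in A$ there is an exact sequence
\[
0\longrightarrow\Hom_A(G_a,G_b)\longrightarrow B\oplus C\xrightarrow{\ (a\ \ -b)\ }(a,b)D\longrightarrow0.
\]
One has $G_a\cong G_b$ if and only if $aD=bD$, and $G_a$ is indecomposable if and only if $aD\neq0$.
\end{cor}

\begin{proof}
The sequence is the case $p=q=p'=q'=1$ of Theorem~\ref{thm:Hom}. The isomorphisms correspond to pairs of units $(\alpha,\beta)$, which gives the second claim. If $aD=0$, then $G_a\cong B\oplus C$. If $aD\neq0$, then $(\alpha-\beta)a=0$ in $D$ forces $\bar\alpha=\bar\beta$, so $\End_A(G_a)$ is local.
\end{proof}

\begin{rmk}
In Holm's identities the Hom-modules are again totally reflexive. This cannot hold for all $a$ and $b$. If $a,b$ is a $D$-regular sequence, then $(a,b)D$ has depth $\depth D-1=\depth A-2$. By Corollary~\ref{cor:Hom}, the module $\Hom_A(G_a,G_b)$ then has depth $\depth A-1$, so it is not totally reflexive.
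\end{rmk}

We have seen that Holm's two regularity assumptions are not needed to obtain indecomposable modules. They are, however, exactly what is needed for his identity $\End_A(G_a)=A$.

\begin{prp}
Let $x,y$ be any exact pair and let $a\in\m$. Every endomorphism of $G_a$ is multiplication by an element of $A$ if and only if $(x)\cap(y)=0$ and $a$ is regular on $A/(x,y)$.
\end{prp}

\begin{proof}
Assume first that $W=0$. The image of $A$ in $B\oplus C$ consists of the pairs that agree in $D$. By Corollary~\ref{cor:Hom}, the cokernel of $A\to\End_A(G_a)$ is therefore $(0:_Da)$.

Assume now that $W\neq0$, and choose $w\in W\setminus aW$. Let $g_1,g_2$ be the standard generators of $G_a$, so that $Ag_1\cong B$. The rule $g_1\mapsto0$, $g_2\mapsto wg_1$ defines an endomorphism. Suppose that it is multiplication by $r$. From $rg_1=0$ we get $r\in(x)$, and from $rg_2\in Ag_1$ we get $r=yr'$. Then the image of $r'$ in $B$ lies in $W$, and $wg_1=r'yg_2=-ar'g_1$. So $w\in aW$, a contradiction.
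\end{proof}

\end{document}
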